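\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\Lipo}[1]{\textnormal{Lip}_0(#1)}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
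\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Lipschitz-free spaces that detect topological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ and $T$ be compact metrisable spaces such that $K\times 2^\N$ embeds in $T$. We show that $T$ has a dense set of compatible metrics $d$ with the following property: every complete metric space whose Lipschitz-free space is isomorphic to $\free{T,d}$ contains a homeomorphic copy of $K$. Hence the analogue of Milutin's theorem fails for Lipschitz-free spaces, and the isomorphism class of such a space can impose any lower bound, finite or infinite, on the covering dimension of the underlying complete metric space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

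Let $(M,d)$ be a metric space with a base point $o$. The real Lipschitz functions on $M$ that vanish at $o$, normed by their Lipschitz constant, form a Banach space $\Lipo M$. The evaluation functionals $\delta_x$, $x\in M$, generate a closed subspace $\free M$ of $\Lipo M^*$, called the \emph{Lipschitz-free space}, or free space, over $M$. Its dual is $\Lipo M$. Our general reference is \cite{weaver}. A metric space and its completion have the same free space, so when asking what $\free M$ remembers about $M$ one has to assume that $M$ is complete.

Much of the topology of $M$ is forgotten. The free spaces over $[0,1]$ and over a Cantor set of positive measure in $\R$ are both isomorphic to $L_1$ \cite{godard}. The cube $[0,1]^n$, with the square root of the Euclidean metric, has a free space isomorphic to $\ell_1$ for every $n$ \cite[Chapter 8]{weaver}. H\'ajek, Lancien and Perneck\'a \cite{hlp} showed that every separable Banach space is isomorphic to a complemented subspace of the free space over a Cantor set. Naor and Schechtman \cite{ns} distinguished the plane from the line by proving that $\free{\R^2}$ does not embed in $L_1$, but that obstruction is already present in a convergent sequence \cite{cdw}. The survey \cite{aliaga} describes the present state of the isomorphic classification.

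One way to isolate the role of topology is to fix a compact metrisable space $T$ and let $d$ range over the set $\cM^T$ of its compatible metrics, topologised by uniform convergence. Starting from a question of Godefroy \cite[Problem 6.6]{godefroy}, this was done for approximation properties in \cite{talimcantor,st,talim}. The metrics for which $\free{T,d}$ has the metric approximation property are always dense, and those for which it fails the approximation property (AP) are dense when $T$ is uncountable \cite{st}. Talimdjioski \cite{talim} used the covering dimension to prove that the first set is residual when $T$ is strongly countable-dimensional. In all of these results, an uncountable $T$ behaves exactly as the Cantor space $2^\N$ does.

This suggests a more basic question: does one obtain \emph{any} Banach space $\free{T,d}$ that is not already obtained from $T=2^\N$? For spaces of continuous functions the answer is negative, by Milutin's theorem that $C(T)$ is isomorphic to $C(2^\N)$ for every uncountable compact metrisable $T$ (see \cite[Section 4.4]{ak}). For free spaces, some topological restrictions are known. Basset found a countable complete metric space whose free space is not isomorphic to one over a compact space (see \cite[Corollary 1.4 and Theorem 1.12]{smith} for this and a refinement). Also, a free space without the AP is not isomorphic to one over a complete scattered space \cite{dalet,anpp}. We know of no earlier example in which the isomorphism class forces positive dimension.

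We show that it can force the presence of any prescribed compact metrisable space $K$. Define
\begin{align*}
\cE^{T,K}=\{d\in\cM^T:\ &K\text{ embeds topologically in every complete metric space }N\\
&\text{such that }\free N\text{ is isomorphic to }\free{T,d}\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $K$ and $T$ be nonempty compact metrisable spaces. If $T$ contains a homeomorphic copy of $K\times2^\N$, then $\cE^{T,K}$ is dense in $\cM^T$.
\end{theorem}

Take $(T,K)$ to be $([0,1]^2,[0,1])$, $([0,1]^n\times2^\N,[0,1]^n)$ and $([0,1]^\N,[0,1]^\N)$ in turn. Since the Hilbert cube is not a countable union of finite-dimensional subspaces \cite[Section 1.8]{engelking}, we obtain the following.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The square has a compatible metric whose free space is not isomorphic to the free space over any totally disconnected complete metric space.
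\item For every $n\in\N$ there is a compact metric space $M$ with $\dim M=n$ such that $\dim N\geq n$ whenever $N$ is complete and $\free N$ is isomorphic to $\free M$.
\item The Hilbert cube has a compatible metric whose free space is not isomorphic to the free space over any countable-dimensional complete metric space.
\end{enumerate}
\end{corollary}

The inequality in (ii) cannot be made an equality. Indeed, $\free M$ contains a complemented copy of $\ell_1$ \cite{cdw}, so attaching a snowflaked cube to $M$ does not change the isomorphism class. Moreover, by \cite{hlp}, it would not be enough to assume that $\free M$ is complemented in $\free N$.

The closest precedents concern nonmetrisable compact spaces. Koszmider \cite{koszmider} constructed a space $C(K)$ with few operators that is not isomorphic to any $C(L)$ with $L$ totally disconnected. Assuming the diamond principle, G{\l}odkowski \cite{glodkowski} constructed spaces $C(K)$ that determine $\dim K$. We share with them the strategy of controlling all operators on the space, but the means are different.

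We build a compact space $M$ around a copy of $K\times2^\N$, and attach to each operator on $\free M$ a function on $K\times2^\N$, its \emph{symbol}. The symbol is a limit of normalised traces, which converge for the same reason as in the counterexamples of Enflo \cite{enflo} and Davie \cite{davie} to the approximation problem. The main point is to make the symbol multiplicative. To this end we place many small Cantor sets in $M$, each carrying a trace that vanishes on operators factoring through the rest of $M$. These sets are modelled on the liftings in \cite{gk,hlp}, and they are made independent of each other by a category argument inspired by Johnson and Szankowski \cite{js}. If $\free N$ is isomorphic to $\free M$, then the symbols of the multiplication operators of $N$ define a random map from $K$ to $N$. We prove that this map is almost surely continuous and injective.

Section \ref{sec:prelim} collects notation and three lemmas. The space $M$ is constructed in Section \ref{sec:construction} and the symbol in Section \ref{sec:symbol}. Theorem \ref{thm:main} is proved in Section \ref{sec:recover}.

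\section{Notation and preliminary results}\label{sec:prelim}

We write $B_r(a)$ for an open ball, $\Lip(f)$ for the Lipschitz constant of $f$, and $\cL(X)$ for the algebra of bounded operators on a Banach space $X$. A sequence of operators is \emph{strongly null} if it is bounded and tends to $0$ pointwise. We identify $\Lipo M$ with the Lipschitz functions modulo constants. Thus, for $S\in\cL(\free M)$ and any Lipschitz $f$, the function $S^*f$ is given by $S^*f(x)=\ip f{S\delta_x}$. By McShane's theorem, a real Lipschitz function extends to any larger metric space with the same Lipschitz constant and the same supremum norm. In particular, $\free A$ is a subspace of $\free M$ if $o\in A\subseteq M$. The space $M\vee L$, obtained by gluing $M$ and $L$ at their base points, satisfies $\free{M\vee L}=\free M\oplus_1\free L$ \cite[Proposition 3.9]{weaver}.

Let $(N,d)$ be a metric space, $a\in N$ and $\phi\colon N\to\R$. We denote by $W_{a,\phi}$ the operator on $\free N$, if it is bounded, given by
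\[
W_{a,\phi}(\delta_x-\delta_a)=\phi(x)(\delta_x-\delta_a).
\]
Its adjoint is $f\mapsto\phi\cdot(f-f(a))$, and $W_{a,\phi}W_{a,\phi'}=W_{a,\phi\phi'}$. For $r>0$ put
\[
\chi_{a,r}=\min\big(1,(2-d(\cdot,a)/r)^+\big)\quad\text{and}\quad\Gamma_{a,r}=W_{a,\chi_{a,r}}.
\]

\begin{lemma}\label{lm:weights}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\phi$ is Lipschitz and vanishes outside $B_r(a)$, then $\nm{W_{a,\phi}}\leq\nm\phi_\infty+r\Lip(\phi)$, and $W_{a,\phi}-W_{a',\phi}$ has rank at most one for every $a'\in N$.
\item Let $\psi\colon(0,\infty)\to[-1,1]$ be locally Lipschitz, with $|\theta\psi'(\theta)|\leq2$ almost everywhere. If $\phi=\psi(d(\cdot,a))$ on $N\setminus\{a\}$, then $\nm{W_{a,\phi}}\leq3$. In particular, $\nm{\Gamma_{a,r}}\leq3$.
\item For each $\nu\in\free N$ we have $\Gamma_{a,r}\nu\to\nu$ as $r\to\infty$, and $\sup_a\nm{\Gamma_{a,r}\nu}\to0$ as $r\to0$.
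\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\nm{W_{a,\phi}(\delta_x-\delta_{x'})}\leq|\phi(x')|\,d(x,x')+|\phi(x)-\phi(x')|\,d(x,a).
\]
In (i) we may assume that $x\in B_r(a)$, and in (ii) that $d(x,a)\leq d(x',a)$. Both norm estimates follow. The adjoint of $W_{a,\phi}-W_{a',\phi}$ is $f\mapsto(f(a')-f(a))\phi$. By (ii), it suffices to check (iii) for $\nu=\delta_x-\delta_{x'}$. In that case $\Gamma_{a,r}\nu=\nu$ for large $r$, and $\nm{\Gamma_{a,r}\nu}\leq4r$ for all $r$.
\end{proof}

Next, let $M$ be a compact subset of a normed space and let $E$ be a finite-dimensional subspace. An \emph{$E$-slice} of $M$ is a set $M\cap(x+E)$, equipped with the Lebesgue measure of $x+E$. Given a Lipschitz function $g$ on $M$, fix a McShane extension to the whole space and let $\partial_yg(x)$ be its derivative at $x$ in the direction $y\in E$, or $0$ if this does not exist. By the theorems of Rademacher and Lebesgue, on each $E$-slice and up to null sets, $\partial_yg$ is independent of the extension, is bilinear in $(y,g)$, and satisfies $|\partial_yg|\leq\nm y\Lip(g)$. If $g_m\to g$ uniformly on $M$ with bounded Lipschitz constants, then $\partial_yg_m\to\partial_yg$ weak$^*$ on each slice, because McShane's formula provides uniformly convergent extensions.

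A Borel probability measure $\mu$ on $M$ is \emph{$E$-regular} if it is the law of a sum of two independent random vectors, one of which takes values in $E$ and has a density there. By Fubini's theorem, a Borel set that is null in every $E$-slice is then $\mu$-null, and the statements above hold in $L_\infty(\mu)$. In particular, the functional
\begin{equation}\label{eq:lifting}
g\mapsto\int\partial_yg\,d\mu\qquad(y\in E)
\end{equation}
is weak$^*$ sequentially continuous. As $\free M$ is separable, it is an element of $\free M$, and its norm is at most $\nm y$.

The next lemma compares a divergence with its discrete counterpart.

\begin{lemma}\label{lm:variance}
Let $I$ be finite, $Q=[-\ell,\ell]^I$, and let $g_j\colon Q\to\R$, $j\in I$, be $1$-Lipschitz for the Euclidean metric. Write $x^{j\pm}$ for the point $x$ with its $j$th coordinate replaced by $\pm\ell$. Then
\[
\frac1{|Q|}\int_Q\Big(\sum_{j\in I}\Big(\partial_jg_j(x)-\frac{g_j(x^{j+})-g_j(x^{j-})}{2\ell}\Big)\Big)^2dx\leq9|I|.
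\]
\end{lemma}

\begin{proof}
Subtract from $g_j$ the function that is affine in $x_j$ and agrees with $g_j$ when $x_j=\pm\ell$. The result $G_j$ vanishes on these two faces, $|\nabla G_j|\leq1+\sqrt2\leq3$, and the $j$th summand above is $\partial_jG_j$. For $j\neq l$, the form $G_j\,dG_l$ vanishes along the boundary of every square obtained by fixing the variables other than $x_j$ and $x_l$. By Green's formula, $\int_Q\partial_jG_j\,\partial_lG_l=\int_Q\partial_lG_j\,\partial_jG_l$. Therefore
\[
\int_Q\Big(\sum_j\partial_jG_j\Big)^2=\int_Q\sum_{j,l}\partial_lG_j\,\partial_jG_l\leq\int_Q\sum_j|\nabla G_j|^2\leq9|I||Q|.\qedhere
\]
\end{proof}

From now on we regard $K$ as a subset of $\prod_{i\geq1}[0,2^{-i}]\subseteq c_0$, and write $\rho$ for the supremum metric on $K$ and on $K^2$. Subdividing the coordinates $i\leq\log_2n$ shows that
\begin{equation}\label{eq:entropy}
K\text{ is a union of at most }n^{\log_2n}\text{ sets of diameter at most }1/n\qquad(n\in\N).
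\end{equation}

\begin{definition}
Let $D$ be a countable subset of $K$ or of $K^2$. A family $(\xi_t)_{t\in D}$ of real random variables is \emph{$c$-tame} if
\[
\bP(|\xi_t-\xi_{t'}|>cn^{-2})\leq c2^{-n/2}\quad\text{whenever }n\in\N\text{ and }\rho(t,t')\leq n^{-5}.
\]
It is \emph{tame} if it is $c$-tame for some $c$. For tameness it is enough to consider large $n$.
\end{definition}

The last lemma is a version of Kolmogorov's chaining argument.

\begin{lemma}\label{lm:chaining}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(\xi_t)_{t\in D}$ is tame, then $t\mapsto\xi_t$ is almost surely uniformly continuous on $D$.
\item If the families $(\xi^m_t)_{t\in D}$, $m\in\N$, are all $c$-tame and $\xi_t^m\downarrow0$ almost surely for each $t$, then $\sup_t\xi^m_t\to0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:entropy} there are $\frac13n^{-5}$-dense sets $D_n\subseteq D$ with $|D_n|\leq\exp(O(\log^2(n+1)))$, such that every point of $D$ belongs to all but finitely many of them. Let $\mathcal B_n$ be the event that, for some $l\geq n$, there are $t,t'\in D_l\cup D_{l+1}$ with $\rho(t,t')\leq l^{-5}$ and $|\xi_t-\xi_{t'}|>cl^{-2}$. Then $\bP(\mathcal B_n)\to0$, uniformly over all $c$-tame families.

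Let $t_l$ be a point of $D_l$ nearest to $t$. Outside $\mathcal B_n$ we have $|\xi_t-\xi_{t_n}|\leq c\sum_{l\geq n}l^{-2}\leq2c/n$ for all $t\in D$. Hence $|\xi_t-\xi_{t'}|\leq5c/n$ if $\rho(t,t')\leq\frac13n^{-5}$, which gives (i). We also have $\sup_D\xi_t\leq\max_{D_n}\xi_t+2c/n$ outside $\mathcal B_n$. This gives convergence in probability in (ii), which suffices by monotonicity.
\end{proof}

\section{The metric spaces}\label{sec:construction}

In this section we construct, from $K$, a compact space $M$ and a family of metrics on it. The letter $C$ denotes constants that may change from line to line. They depend only on $K$ and the choices made in this section and, in Section \ref{sec:recover}, on the given isomorphism.

We begin with a family of norms. For $n\in\N$ choose a $\frac1n$-dense set $K_n\subseteq K$ with $|K_n|\leq n^{\log_2n}$. Put
\[
V_n^0=\{n\}\times K_n,\qquad V_n^1=\{w_{n,k}:1\leq k\leq n\},\qquad V_n=V_n^0\cup V_n^1,
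\]
where the $w_{n,k}$ are new symbols. Then $|V_n|\leq C2^n$. The elements of $V_n$ are the \emph{nodes of level $n$}. Let $V^0=\bigcup_nV^0_n$ and $V^1=\bigcup_nV_n^1$, and call $\{w_{n,k}:n\geq k\}$ the \emph{$k$th column}. A \emph{path} is a sequence $(v_n)_{n\geq n_0}$ with $v_n\in V_n$.

For $v\in V_n$ let $H_v$ be a Euclidean space of dimension $2^n$, with orthonormal basis $(e_j)_{j\in I_v}$. Let $H$ be the algebraic orthogonal sum of all the $H_v$, with Euclidean norm $\nm\cdot_2$. If $v\in V_n$, $w\in V_{n+1}$ and $z=z_v+z_w\in H_v\oplus H_w$, we write $z^\flat=2z_v-z_w$. The map $z\mapsto z^\flat$ has trace zero on $H_v\oplus H_w$. The following is a variant of Davie's random choice \cite{davie}.

\begin{lemma}\label{lm:bases}
There are a constant $C_0\geq1$ and orthonormal bases $Z_{v,w}$ of $H_v\oplus H_w$, for $n\in\N$ and $(v,w)\in V_n\times V_{n+1}$, with the following property. Let $Z$ be the union of these bases and $\epsilon_n=C_02^{-n/3}$. If $z\in Z_{v,w}$ and $v\in V_n$, then for all $z'\in Z$ and all $j$,
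\[
|\ip{z'}{z^\flat}|\leq\epsilon_n,\qquad|\ip{e_j}{z^\flat}|\leq\epsilon_n,\qquad|\ip{e_j}z|\leq\epsilon_{n+1}.
\]
\end{lemma}

\begin{proof}
Choose the bases independently according to Haar measure. Each of the inner products is, after conditioning, a $4$-Lipschitz function with mean zero of a uniformly distributed point on a sphere of dimension at least $2^n$. Indeed, if $z'$ belongs to another basis we condition on $z'$; if $z'\neq z$ belongs to the same basis we condition on $z$; and if $z'=z$ we use the vanishing of the trace. By concentration of measure on the sphere \cite{ledoux}, each exceeds $2^{-n/3}$ in absolute value with probability at most $C\exp(-c2^{n/3})$, where $c>0$. For a given $n$, at most $C^n$ of these inner products are not identically zero. By the Borel--Cantelli lemma there is a choice for which only finitely many of them exceed $2^{-n/3}$, and we take $C_0$ large enough to cover these.
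\end{proof}

For a bilinear map $B$ and $v\in V_n$, put $\tr_vB=2^{-n}\sum_{j\in I_v}B(e_j,e_j)$.

\begin{lemma}\label{lm:trace}
Let $(v_n)_{n\geq n_0}$ be a path and let $B$ be a bilinear map on the span of the spaces $H_{v_n}$, with values in a normed space. Suppose that $\nm{B(z,z^\flat)}\leq\epsilon_n$ for all $n\geq n_0$ and $z\in Z_{v_n,v_{n+1}}$. Then $\nm{\tr_{v_n}B-\tr_{v_l}B}\leq8\epsilon_n$ whenever $l\geq n\geq n_0$.
\end{lemma}

\begin{proof}
The sum of $B(z,z^\flat)$ over an orthonormal basis of $H_{v_n}\oplus H_{v_{n+1}}$ does not depend on the basis. Hence
\begin{equation}\label{eq:telescope}
\tr_{v_n}B-\tr_{v_{n+1}}B=2^{-n-1}\sum_{z\in Z_{v_n,v_{n+1}}}B(z,z^\flat).
\end{equation}
There are $3\cdot2^n$ terms, and $\frac32\sum_{l\geq n}\epsilon_l\leq8\epsilon_n$.
\end{proof}

For $P\subseteq V^1$ and $y\in\prod_vH_v$ define
\[
Z_P=Z\cup\{e_j:j\in I_v,\ v\in V^0\cup P\},\qquad\nm y_P=\sup_{z\in Z_P}|\ip zy|.
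\]
We write $\nm\cdot_*$ when $P=V^1$, so that $\nm\cdot_P\leq\nm\cdot_*\leq\nm\cdot_2$ on $H$. Each $z\in Z_P$ involves at most two nodes, so $\nm y_*\leq2\sup_v\nm{y_v}_*$. Let $Y$ be the space of those $y$ for which $\nm{y_v}_*\to0$ as the level of $v$ tends to infinity. Every $\nm\cdot_P$ is a norm on $Y$, and $H$ is $\nm\cdot_*$-dense in $Y$. It follows that $P\mapsto\nm y_P$ is continuous on $2^{V^1}$ for each $y\in Y$. By Lemma \ref{lm:bases},
\begin{align}
\nm{z^\flat}_P&\leq\epsilon_n\quad\text{if }z\in Z_{v,w}\text{ and }v\in V_n,\label{eq:flatsmall}\\
\nm{e_j}_P&\leq\epsilon_n\quad\text{if }j\in I_v\text{ and }v\in V^1_n\setminus P.\label{eq:ejsmall}
\end{align}
The space $M$ will lie in $\mathbb B=c_0\oplus c_0\oplus\R\oplus Y$. We give $\mathbb B$ the maximum of the norms of the four components, again denoted by $\nm\cdot_P$ or $\nm\cdot_*$.

We first define a copy $M_0$ of $K\times2^\N$ in $\mathbb B$. Let $v\in V_n^0$. At most $C4^n$ vectors of $Z_{V^1}$ are not orthogonal to $H_v$. Hoeffding's inequality therefore shows that, for a suitable $C$, the set $\{x\in[-1,1]^{I_v}:\nm x_*\leq Cn\}$ fills at least three quarters of the cube. Choose a compact zero-dimensional subset $\Omega_v$ of it that fills at least half of the cube, for instance one consisting of points with irrational coordinates. The space $\Omega=\prod_{v\in V^0}\Omega_v$ is homeomorphic to $2^\N$. Let $\bP$ be the product of the normalised Lebesgue measures on the sets $\Omega_v$.

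For $v=(n,\tau)\in V_n^0$ define $\lambda_v(t)=\min(1,(3-n\rho(t,\tau))^+)$ for $t\in K$. This function is $n$-Lipschitz, the set $\{\lambda_v>0\}$ has diameter at most $6/n$, and
\begin{equation}\label{eq:common}
\text{if }\rho(t,t')\leq1/n,\text{ then }\lambda_v(t)=\lambda_v(t')=1\text{ for some }v\in V_n^0.
\end{equation}
For $t\in K$ and $\omega\in\Omega$ put
\begin{equation}\label{eq:section}
s_t(\omega)=\Big(t,\ \big(2^{-n}(1-\lambda_v(t))\omega_v\big)_{n\in\N,\,v\in V_n^0},\ 0,\ \sum_{n\in\N}\sum_{v\in V_n^0}n^{-2}\lambda_v(t)\omega_v\Big),
\end{equation}
where the coordinates in the second entry are listed as one sequence in $c_0$. Since $\nm{\omega_v}_*\leq Cn$, the series converges uniformly, and
\begin{equation}\label{eq:slip}
\nm{s_t(\omega)-s_{t'}(\omega)}_*\leq C\rho(t,t').
\end{equation}
The map $(t,\omega)\mapsto s_t(\omega)$ is continuous and injective. Its image is $M_0$.

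We now add the small sets mentioned in the introduction. For $m\in\N$ let $r_m=2^{-m}$, and let $A_m\subseteq M_0$ be finite and $\frac{r_m}m$-dense for $\nm\cdot_*$. For $v\in V_n^0$ put
\[
Q_{m,v}=[-2^{-n}r_m,2^{-n}r_m]^{I_v}\subseteq\{y\in H_v:\nm y_2\leq r_m\}.
\]
Enumerate by $k\in\N$ all triples $(m,a,v)$ such that $a\in A_m$ and $v\in V_n^0$ for some $n\leq m$. For the $k$th triple we choose:
\begin{itemize}
\item a path $(v_i)_{i\geq n}$ with $v_n=v$, with $v_i=w_{i,k}$ for $i\geq\max(k,n+1)$, and with $v_i\in V^0$ otherwise;
\item compact zero-dimensional sets $F_i\subseteq H_{v_i}$ of positive Lebesgue measure, such that $F_n\subseteq Q_{m,v}$, $|F_n|\geq(1-\frac1m)|Q_{m,v}|$, and $\nm y_2\leq2^{-i}\frac{r_m}m$ for $y\in F_i$ and $i>n$;
\item a number $\theta_k\in(0,\frac{r_m}m]$, different from all the earlier ones.
\end{itemize}
Set
\[
M_k=\Big\{a+\Big(0,0,\theta_k,\sum_{i\geq n}y_i\Big):y_i\in F_i\Big\},
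\]
and let $\mu_k$ be the probability measure on $M_k$ under which the $y_i$ are independent and uniformly distributed. The set $M_k$ is compact and zero-dimensional, and lies within distance $2r_m$ of $a$.

Finally, let $M=\bigcup_{k\geq0}M_k$, and let $d_P$ and $d_*$ be the metrics on $M$ induced by $\nm\cdot_P$ and $\nm\cdot_*$. Fix a base point $o\in M_0$.

\begin{lemma}\label{lm:topology}
All the metrics $d_P$ induce the same compact topology on $M$, and $M$ embeds topologically in $K\times2^\N$.
\end{lemma}

\begin{proof}
Only finitely many triples have a given first entry $m$, so $(M,d_*)$ is compact. As $d_P\leq d_*$, the topologies agree. The sets $M_k$, $k\geq1$, are disjoint and clopen in $M$, as one sees from the third coordinate. Take disjoint nonempty clopen sets $O_k\subseteq2^\N$ converging to a point $\mathbf0$ that lies in none of them. Map $x\in M_0$ to $(x,\mathbf0)$, and embed $M_k$ in $\{a\}\times O_k$, where $a$ is the second entry of the $k$th triple. This is a continuous injection of $M$ into $M_0\times2^\N$, which is homeomorphic to $K\times2^\N$.
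\end{proof}

\section{The symbol of an operator}\label{sec:symbol}

Throughout this section we fix a pointed compact metric space $L$; it will later account for the part of $T$ outside $M$. We regard $M\vee L$ as a subset of $\mathbb B\oplus_1\free L$, still write $d_P$ for its metric, and put
\[
X=\free{M\vee L,d_P}=\free{M,d_P}\oplus_1\free L.
\]
We denote by $\bE_v$ integration with respect to the single coordinate $\omega_v$. Our aim is the following result.

\begin{proposition}\label{prop:symbol}
There is $P\subseteq V^1$ for which the following holds. For each $t\in K$ there is a unital algebra homomorphism $\sigma_t\colon\cL(X)\to L_\infty(\Omega,\bP)$ that vanishes on the finite-rank operators. Moreover, for each $S\in\cL(X)$ and $v\in V_n^0$ there is a function $b_v(S)$ on $M_0$ such that
\begin{equation}\label{eq:bv}
\Lip(b_v(S))\leq2n^2\nm S,\qquad\nm{b_v(S)}_\infty\leq n^2\sup_{x\in M\vee L}\nm{S\delta_x},
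\end{equation}
and, whenever $\lambda_v(t)=1$,
\begin{equation}\label{eq:approx}
\bE_v|\sigma_t(S)-b_v(S)\circ s_t|^2\leq C\epsilon_n^2\nm S^2\quad\text{almost surely.}
\end{equation}
\end{proposition}

For $z\in H$ let $f_z(x)=\ip zy$, where $y$ is the $Y$-component of $x\in M\vee L$. Then $\Lip(f_z)\leq1$ for $z\in Z_P$, and every $f_z$ is Lipschitz because $Z$ spans $H$. We abbreviate $f_{e_j}$ to $f_j$ and $\partial_{e_j}$ to $\partial_j$. For $S\in\cL(X)$ and $v\in V_n$ define
\[
\beta_v(S)=2^{-n}\sum_{j\in I_v}\partial_jS^*f_j.
\]
Suppose that $(v_n)$ is a path and that $\mu$ is $E$-regular for every finite sum $E$ of the spaces $H_{v_n}$. Applying \eqref{eq:flatsmall} and Lemma \ref{lm:trace} to $B(z,y)=\partial_yS^*f_z$, we get
\begin{equation}\label{eq:link}
\nm{\beta_{v_n}(S)-\beta_{v_l}(S)}_{L_\infty(\mu)}\leq8\epsilon_n\nm S\qquad(l\geq n).
\end{equation}
This applies to $\mu_k$ and the path $(v_i)$ of the $k$th triple. So the limit $u_k(S)=\lim_i\int\beta_{v_i}(S)\,d\mu_k$ exists, and
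\begin{equation}\label{eq:uk}
\Big|u_k(S)-\int\beta_{v_i}(S)\,d\mu_k\Big|\leq8\epsilon_i\nm S.
\end{equation}
Put $M^k=(M\vee L)\setminus M_k$. Points of $M^k$ have no components in the $k$th column. Hence the restriction of $d_P$ to $M^k$ does not depend on the part of $P$ in that column.

\begin{lemma}\label{lm:generic}
There is $P\subseteq V^1$ such that $u_k(SR)=0$ whenever $k\in\N$, $S,R\in\cL(X)$ and $R(X)\subseteq\free{M^k}$.
\end{lemma}

\begin{proof}
Let $\cG_k(P)$ be the set of linear maps $G\colon H\to\Lipo{M^k,d_P}$ with $\nm{Gz}\leq1$ for all $z\in Z_P$. As $Z$ spans $H$, for each fixed $z\in H$ the norm $\nm{Gz}$ is bounded independently of $G$ and $P$. For a node $w=w_{i,k}$ and a family $\nu=(\nu_j)_{j\in I_w}$ of finite linear combinations of the $\delta_x$, $x\in M^k$, put
\begin{equation}\label{eq:Psi}
\Psi_{w,\nu}(P)=\sup_{G\in\cG_k(P)}2^{-i}\sum_{j\in I_w}\ip{Ge_j}{\nu_j}.
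\end{equation}
This function is upper semicontinuous on $2^{V^1}$. To see this, let $P_l\to P$ and $G_l\in\cG_k(P_l)$, and let $Gz$ be the pointwise limit of $G_lz$ along a free ultrafilter. Each $z\in Z_P$ lies in $Z_{P_l}$ for large $l$, and $d_{P_l}\to d_P$ pointwise, so $G\in\cG_k(P)$.

A real upper semicontinuous function on $2^{V^1}$ is continuous at each point of a residual set. By Baire's theorem, we can thus choose $P$ that omits infinitely many nodes from each column, and at which $\Psi_{w,\nu}$ is continuous for all $w=w_{i,k}$ and all $\nu$ with rational coefficients and supports in a fixed countable dense subset of $M^k$.

Let $k$, $S$ and $R$ be as in the statement, with $\nm S,\nm R\leq1$, and let $(v_i)$ be the path of the $k$th triple. For $y$ in the span of the $H_{v_i}$, let $\iota y\in X$ be given by \eqref{eq:lifting} with $\mu=\mu_k$. Then $R\iota y\in\free{M^k}$ and $\nm{R\iota y}\leq\nm y_P$. Fix $i$ so large that $w=v_i$ lies in the $k$th column. For $P'$ that agrees with $P$ outside this column, the space $\free{M^k}$ is unchanged, so we may define $\Psi(P')$ by \eqref{eq:Psi} with $\nu_j=R\iota e_j$. On the set of such $P'$, the function $\Psi$ is a uniform limit of the functions used to choose $P$. Hence it is continuous at $P$.

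Take $l>i$ with $v_l\notin P$, and put $P'=P\cup\{v_l\}$. For $G\in\cG_k(P')$, consider $B(z,y)=\ip{Gz}{R\iota y}$. By \eqref{eq:flatsmall}, Lemma \ref{lm:trace} applies to $B$. For $j\in I_{v_l}$ we have $\nm{Ge_j}\leq1$ since $v_l\in P'$, and $\nm{R\iota e_j}\leq\epsilon_l$ by \eqref{eq:ejsmall} since $v_l\notin P$. Thus $|\tr_{v_l}B|\leq\epsilon_l$ and $|\tr_wB|\leq9\epsilon_i$, which shows that $\Psi(P')\leq9\epsilon_i$. Letting $l\to\infty$, we obtain $\Psi(P)\leq9\epsilon_i$.

The maps $z\mapsto\pm(S^*f_z)|_{M^k}$ belong to $\cG_k(P)$. Consequently,
\[
\Big|\int\beta_w(SR)\,d\mu_k\Big|=\Big|2^{-i}\sum_{j\in I_w}\ip{S^*f_j}{R\iota e_j}\Big|\leq9\epsilon_i.
\]
Now let $i\to\infty$.
\end{proof}

We fix this $P$ and write $d=d_P$. For $x\in M_0$ let
\[
\cC_m(x)=\{\Gamma_{a,3r_m}:a\in A_m,\ d(a,x)\leq2r_m\}\subseteq\cL(X).
\]
The next lemma says that the local part of an operator sees only the derivative of the function it acts on. It is in the spirit of Kalton's analysis of operators on $L_1$ \cite{kalton78}, and its last step is the familiar argument with separated annuli \cite[Section 4]{kalton04}.

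\begin{lemma}\label{lm:diagonal}
Let $v\in V^0$, let $\Sigma$ be an $H_v$-slice of $M_0$, and let $y\in H_v$, $h\in X^*$ and $S\in\cL(X)$. Then, for almost every $x\in\Sigma$,
\[
\limsup_{m\to\infty}\max_{\Gamma\in\cC_m(x)}|\partial_yS^*\Gamma^*h(x)|\leq3\nm S\,|\partial_yh(x)|.
\]
\end{lemma}

\begin{proof}
We may assume that $\nm y_P=1$ and, by Fubini's theorem, replace $\Sigma$ by its intersection with a line parallel to $y$. Write $\partial=\partial_y$. For rational $\kappa>0$, the set $\{|\partial h|<\kappa\}$ is covered, up to a null set, by countably many compact sets $F\subseteq\Sigma$ on which $h$ is $\kappa$-Lipschitz. To find them, cut the closed sets
\[
\{x\in\Sigma:|h(x')-h(x)|\leq\kappa\,d(x,x')\text{ for all }x'\in\Sigma\cap B_{1/l}(x)\},\qquad l\in\N,
\]
into closed pieces of diameter less than $1/l$. Fix such an $F$, and write $h=h_1+h_2$, where $\Lip(h_1)\leq\kappa$ and $h_2$ vanishes on $F$. For each $\Gamma$ we have $|\partial S^*\Gamma^*h_1|\leq3\kappa\nm S$ almost everywhere. It remains to prove that the upper limit for $h_2$ is zero at almost every $x\in F$.

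Suppose that $a\in A_m$ and $d(a,F)\leq2r_m$, and write $\chi=\chi_{a,3r_m}$. Then $\Gamma_{a,3r_m}^*h_2=\chi h_2-h_2(a)\chi$, and $|h_2(a)|\leq2r_m\Lip(h_2)$. So it is enough to treat the two countable families of functions $\chi h_2$ and $r_m\chi$. Their Lipschitz constants are bounded by some $\Lambda\geq1$.

If $f=\chi h_2$, the truncations $f_\eta=\sgn(f)(|f|-\eta)^+$ vanish near $F$, and $\partial S^*f_\eta\to\partial S^*f$ weakly in $L_2(F)$ as $\eta\to0$. By Mazur's lemma there is a sequence of finite convex combinations $f^{(l)}$ of these truncations such that $\partial S^*f^{(l)}\to\partial S^*f$ almost everywhere on $F$. Almost every $x\in F$ has the following two properties. All of these convergences hold at $x$. Also, on the countable additive group generated by the two families and all the $f^{(l)}$, the map $g\mapsto\partial S^*g(x)$ is additive and bounded in absolute value by $\nm S\Lip(g)$.

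Suppose that the upper limit for $h_2$ is positive at such an $x$. Then there are $c>0$, $m_i\to\infty$ and $a_i\in A_{m_i}$ with $d(a_i,x)\leq2r_{m_i}$, such that the corresponding functions $g_i$ from one of the two families satisfy $|\partial S^*g_i(x)|>c$. In the case of the first family, replace $g_i$ by some $g_i^{(l)}$ for which this inequality still holds. In both cases $g_i$ is now $\Lambda$-Lipschitz and constant near $x$. With $\ell_i=8r_{m_i}$, it vanishes outside $B_{\ell_i}(x)$ and satisfies $\nm{g_i}_\infty\leq\Lambda\ell_i$. Passing to a subsequence, we may assume that $\ell_{i+1}\leq\ell_i/2$ and that $g_i$ is constant on $B_{2\ell_{i+1}}(x)$.

We claim that every finite sum $\sum\pm g_i$ is $3\Lambda$-Lipschitz. Take $x',x''$ with $d(x',x)\geq d(x'',x)$, and let $i$ be the first index with $g_i(x')\neq g_i(x'')$. Then $d(x',x)\geq2\ell_{i+1}$, so all later functions vanish at $x'$. If they do not all vanish at $x''$, then $d(x',x'')\geq\ell_{i+1}$, while their total contribution is at most $2\Lambda\ell_{i+1}$. This proves the claim. Choosing the signs suitably, we get $lc\leq3\Lambda\nm S$ for all $l\in\N$, a contradiction.
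\end{proof}

\begin{lemma}\label{lm:mult}
Let $v\in V_n^0$, and let $S_1,S_2\in\cL(X)$ have norm at most $1$. Then
\[
|\beta_v(S_1S_2)-\beta_v(S_1)\beta_v(S_2)|\leq64\epsilon_n
\]
almost everywhere on every $H_v$-slice $\Sigma$ of $M_0$.
\end{lemma}

\begin{proof}
Note that $|\beta_v(S)|\leq\nm S$, because $v\in V^0$. We first show that
\[
E_m(x)=\max_{\Gamma\in\cC_m(x)}|\beta_v(S_1\Gamma S_2)(x)-\beta_v(S_1)(x)\,\beta_v(\Gamma S_2)(x)|
\]
tends to $0$ for almost every $x\in\Sigma$. For $j,l\in I_v$ put $\tau_{jl}=\partial_jS_2^*\Gamma^*f_l(x)$, so that $|\tau_{jl}|\leq3$. We apply Lemma \ref{lm:diagonal} to $S_2$ three times; the errors $o(1)$ below are uniform in $\Gamma\in\cC_m(x)$. Taking $y=e_j$ and $h=f_l$ gives $\tau_{jl}=o(1)$ for $j\neq l$. Taking $y=e_j+e_l$ and $h=f_j-f_l$ then gives $\tau_{jj}-\tau_{ll}=o(1)$. Hence $\tau_{jj}=\beta_v(\Gamma S_2)(x)+o(1)$ for each $j$. Finally, taking $y=e_j$ and $h=S_1^*f_j-qf_j$, with $q$ rational and close to $\partial_jS_1^*f_j(x)$, gives
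\[
\partial_jS_2^*\Gamma^*S_1^*f_j(x)=\partial_jS_1^*f_j(x)\,\tau_{jj}+o(1).
\]
Averaging over $j$ shows that $E_m(x)\to0$.

Extend all functions on $\Sigma$ by zero to the affine space containing it. Fix $x\in\Sigma$ with $E_m(x)\to0$ that is a Lebesgue point of $1_\Sigma$, $\beta_v(S_1)$, $\beta_v(S_2)$, $\beta_v(S_1S_2)$ and of each function $\sup_{l\geq m}E_l$. Almost every $x$ qualifies. Let $\Av_m$ denote the average over the cube $x+Q_{m,v}$. Then $\Av_mE_m\to0$.

For $m\geq n$ choose $a\in A_m$ with $d_*(a,x)\leq r_m/m$. Let $k$ be the index of the triple $(m,a,v)$, and put $\Gamma_m=\Gamma_{a,3r_m}$. Since $\Gamma_m\in\cC_m(x')$ for all $x'\in\Sigma\cap(x+Q_{m,v})$, we have
\begin{equation}\label{eq:split}
\Av_m\beta_v(S_1\Gamma_mS_2)=\beta_v(S_1)(x)\Av_m\beta_v(\Gamma_mS_2)+o(1).
\end{equation}

Next we compare $\Av_m$ with $\mu_k$. Let $g$ be $1$-Lipschitz on the ambient space and $j\in I_v$. The average of $\partial_jg$ over a full cube $b+Q_{m,v}$ is a $2^n/r_m$-Lipschitz function of $b$, as one sees by integrating in the $j$th variable. The measure $\mu_k$ is a mixture of uniform measures on sets $b+F_n$ with $\nm{b-x}_P\leq2r_m/m$. Therefore
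\[
\Big|\int\partial_jg\,d\mu_k-\Av_m(1_\Sigma\,\partial_jg)\Big|\leq\frac2m+\frac{2^{n+1}}m+\Av_m(1-1_\Sigma)=o(1).
\]
Together with \eqref{eq:uk}, this gives, uniformly in $R\in\cL(X)$,
\[
|\Av_m\beta_v(R)-u_k(R)|\leq(8\epsilon_n+o(1))\nm R.
\]

As $\chi_{a,3r_m}=1$ on $M_k$ and $a\in M^k$, the operator $I-\Gamma_m$ takes values in $\free{M^k}$. Its norm is at most $4$. By Lemma \ref{lm:generic}, $u_k(S(I-\Gamma_m)S_2)=0$ for every $S$. Thus, for $S=S_1$ and for $S=I$,
\[
|\Av_m\beta_v(S\Gamma_mS_2)-\beta_v(SS_2)(x)|\leq32\epsilon_n+o(1).
\]
Substituting both estimates into \eqref{eq:split} and letting $m\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symbol}]
Fix $t\in K$. By \eqref{eq:common} there is a path $(v_n)$ in $V^0$ with $\lambda_{v_n}(t)=1$ for all $n$. By \eqref{eq:section}, the law of $s_t$ is $E$-regular for each finite sum $E$ of the $H_{v_n}$. So \eqref{eq:link} allows us to define a linear map by
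\[
\sigma_t(S)=\lim_n\beta_{v_n}(S)\circ s_t\quad\text{in }L_\infty(\Omega,\bP).
\]
Changing one node of the path does not change the limit. Hence
\begin{equation}\label{eq:sigmabeta}
\nm{\sigma_t(S)-\beta_v(S)\circ s_t}_\infty\leq8\epsilon_n\nm S\quad\text{whenever }v\in V_n^0\text{ and }\lambda_v(t)=1.
\end{equation}
Clearly $\sigma_t(I)=1$, and $\sigma_t$ is multiplicative by Lemma \ref{lm:mult}. If $S=\ip g\cdot\,\nu$ has rank one, then
\[
|\beta_v(S)|\leq2^{-n}\nm\nu\sum_{j\in I_v}|\partial_jg|\leq2^{-n/2}\nm\nu\Lip(g)
\]
almost everywhere, since $\nm\cdot_P\leq\nm\cdot_2$. So $\sigma_t(S)=0$.

Let $v\in V_n^0$. For $j\in I_v$, let $g_j$ be an extension of $S^*f_j$ to the ambient space with the same Lipschitz constant and supremum norm. Let $x^{j\pm}$ be the point $x$ with its $e_j$-coordinate replaced by $\pm n^{-2}$, and define
\[
b_v(S)(x)=2^{-n}\sum_{j\in I_v}\frac{n^2}2\big(g_j(x^{j+})-g_j(x^{j-})\big).
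\]
The maps $x\mapsto x^{j\pm}$ are $2$-Lipschitz and $|S^*f_j(x)|\leq\nm{S\delta_x}$, so \eqref{eq:bv} holds. Suppose that $\lambda_v(t)=1$ and fix all coordinates of $\omega$ except $\omega_v$. Then $s_t(\omega)$ is uniformly distributed on at least half of a cube parallel to $H_v$, on which the $e_j$-coordinates range over $[-n^{-2},n^{-2}]$. Lemma \ref{lm:variance} gives
\[
\bE_v|\beta_v(S)\circ s_t-b_v(S)\circ s_t|^2\leq18\cdot2^{-n}\nm S^2.
\]
Together with \eqref{eq:sigmabeta}, this proves \eqref{eq:approx}.
\end{proof}

\section{Recovering the topology}\label{sec:recover}

We keep the space $X$ provided by Proposition \ref{prop:symbol}. Theorem \ref{thm:main} will be deduced from the following statement.

\begin{proposition}\label{prop:embed}
If $N$ is a complete metric space and $\free N$ is isomorphic to $X$, then $K$ embeds topologically in $N$.
\end{proposition}

Until this is proved, we fix an isomorphism $U\colon X\to\free N$, and write $d$ and $o$ for the metric and base point of $N$. As $X$ is separable, $N$ has a dense sequence $(a_i)$. Define unital homomorphisms on $\cL(\free N)$ by
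\[
\pi_t(R)=\sigma_t(U^{-1}RU).
\]
A strongly null sequence tends to zero uniformly on compact sets. So \eqref{eq:bv} and \eqref{eq:approx}, with $n$ arbitrarily large, show that
\begin{equation}\label{eq:normal}
\pi_t(R_m)\to0\text{ in }L_2(\bP)\quad\text{whenever }(R_m)\text{ is strongly null.}
\end{equation}
For $l,m\in\N$ and rational $r>0$ put
\[
\psi_m^{l,r}=\chi_{o,l}\cdot\min\big(1,d(\cdot,\{a_1,\dots,a_m\})/r\big).
\]
These functions decrease to $0$ as $m\to\infty$. By Lemma \ref{lm:weights}, the sequences $(W_{o,\psi_m^{l,r}})_m$ and $(I-\Gamma_{o,l})_l$ are strongly null.

\begin{lemma}\label{lm:points}
For each $t\in K$ there is a Borel map $\Phi_t\colon\Omega\to N$, whose law has no atoms, such that $\pi_t(W_{a,\phi})=\phi(\Phi_t)$ almost surely whenever $a$ and $\phi$ are as in Lemma \ref{lm:weights}\textup{(i)} or \textup{(ii)}.
\end{lemma}

\begin{proof}
Let $\cA$ be the algebra of Lipschitz functions on $N$ that are constant outside a bounded set. The map $\phi\mapsto\hat\phi=\pi_t(W_{o,\phi})$ is a unital homomorphism on $\cA$. It is positive, since $\sqrt{\phi+\eta}\in\cA$ if $0\leq\phi\in\cA$ and $\eta>0$. We have $\chi_{o,l}\leq\psi_m^{l,r}+\sum_{i\leq m}\chi_{a_i,r}$. By \eqref{eq:normal}, $\hat\psi_m^{l,r}\to0$ as $m\to\infty$ and $\hat\chi_{o,l}\to1$ as $l\to\infty$, both in $L_2$. It follows that almost surely, for every rational $r>0$, there is $i$ with $\hat\chi_{a_i,r}>0$.

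Let $\zeta_m$ be the first $a_i$ with $\hat\chi_{a_i,2^{-m}}>0$. Multiplicativity gives $d(\zeta_m,\zeta_{m'})\leq2^{1-m}+2^{1-m'}$ almost surely. As $N$ is complete, we may put $\Phi_t=\lim_m\zeta_m$. For $\phi\in\cA$ we have
\[
\pm(\phi-\phi(a_i))\chi_{a_i,r}\leq2r\Lip(\phi)\chi_{a_i,r}.
\]
Thus $|\hat\phi-\phi(\zeta_m)|\leq2^{1-m}\Lip(\phi)$, and $\hat\phi=\phi(\Phi_t)$ almost surely. As $\pi_t$ vanishes on rank-one operators, the formula holds in case (i). In particular, $\bP(\Phi_t=a)\leq\bE\,\pi_t(\Gamma_{a,r})$, which tends to $0$ with $r$ by \eqref{eq:normal}.

Let $\phi$ be as in case (ii), and let $\chi=\chi_{a_i,r}$ vanish near $a$. Then $\chi\phi$ falls under case (i), so $\chi(\Phi_t)\pi_t(W_{a,\phi})=\chi(\Phi_t)\phi(\Phi_t)$ almost surely. Countably many of the sets $\{\chi>0\}$ cover $N\setminus\{a\}$, and the formula follows.
\end{proof}

Fix a countable dense set $D\subseteq K$.

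\begin{lemma}\label{lm:continuous}
Almost surely, the map $t\mapsto\Phi_t$ on $D$ extends to a continuous map from $K$ to $N$.
\end{lemma}

\begin{proof}
Let $R\in\cL(\free N)$ and $\rho(t,t')\leq n^{-5}$, and choose $v$ by \eqref{eq:common}. By \eqref{eq:slip} and \eqref{eq:bv}, the values of $b_v(U^{-1}RU)$ at $s_t(\omega)$ and $s_{t'}(\omega)$ differ by at most $Cn^{-3}\nm R$. Since $n^6\epsilon_n^2\leq C2^{-n/2}$, \eqref{eq:approx} and Chebyshev's inequality give
\begin{equation}\label{eq:increment}
\bP\big(|\pi_t(R)-\pi_{t'}(R)|>Cn^{-3}\nm R\big)\leq C2^{-n/2}.
\end{equation}
So $(\pi_t(R))_{t\in D}$ is $c$-tame, where $c$ depends only on an upper bound for $\nm R$.

Apply Lemma \ref{lm:chaining}(ii) to $1-\chi_{o,l}(\Phi_t)$ as $l\to\infty$. It shows that $\{\Phi_t:t\in D\}$ is almost surely bounded. Applied to $\psi_m^{l,r}(\Phi_t)$ as $m\to\infty$, it then shows that this set is almost surely totally bounded, and so relatively compact. By Lemma \ref{lm:chaining}(i), almost surely all the functions $t\mapsto\chi_{a_i,r}(\Phi_t)$, with $r$ rational, are uniformly continuous on $D$. The functions $\chi_{a_i,r}$ separate the points of $N$. Hence, for every Cauchy sequence $(t_m)$ in $D$, the sequence $(\Phi_{t_m})$ has only one cluster point, and converges.
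\end{proof}

To prove injectivity, we show that the logarithm of the distance between $\Phi_t$ and $\Phi_u$ is tame. This requires weights with a random centre, and we arrange the necessary independence by resampling. We work on $\Omega^2$, with points $(\omega,\tilde\omega)$ and the product measure, still denoted by $\bP$. For $J\subseteq V^0$, let $\omega^J$ be obtained from $\omega$ by replacing $\omega_v$ with $\tilde\omega_v$ for all $v\in J$. For a pair $\alpha=(t,J)$ put $s_\alpha=s_t(\omega^J)$ and $\Phi_\alpha=\Phi_t(\omega^J)$. We say that $v$ \emph{controls} $\alpha$ if $\lambda_v(t)=1$ and $v\notin J$.

\begin{lemma}\label{lm:log}
Let $v\in V_n^0$ control $\alpha$ and $\alpha'$, and let $\zeta\colon\Omega^2\to N$ be a Borel map that does not depend on $\omega_v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bP(\Phi_\alpha=\zeta)\leq C\epsilon_n$.
\item Suppose that $\nm{s_\alpha-s_{\alpha'}}_*\leq cn^{-5}$ everywhere and that $\zeta\notin\{\Phi_\alpha,\Phi_{\alpha'}\}$ almost surely. Then, with $C$ depending also on $c$,
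\[
\bP\big(|\log d(\Phi_\alpha,\zeta)-\log d(\Phi_{\alpha'},\zeta)|>Cn^{-3}\big)\leq C2^{-n/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $r>0$ let $\zeta_r$ be the first $a_i$ within distance $r$ of $\zeta$. Let $\psi$ be as in Lemma \ref{lm:weights}(ii), and consider the random operator $R=W_{\zeta_r,\phi}$, where $\phi=\psi(d(\cdot,\zeta_r))$. It takes countably many values, has norm at most $3$, and does not depend on $\omega_v$. We may therefore apply Lemma \ref{lm:points} and \eqref{eq:approx} with all coordinates other than $\omega_v$ fixed. This gives
\begin{equation}\label{eq:random}
\bE\,\big|\psi(d(\Phi_\alpha,\zeta_r))-b_v(U^{-1}RU)(s_\alpha)\big|^2\leq C\epsilon_n^2,
\end{equation}
and likewise for $\alpha'$. Note that $\Phi_\alpha\neq\zeta_r$ almost surely, since the law of $\Phi_\alpha$ has no atoms.

For (i), take $R=\Gamma_{\zeta_r,r}$. By \eqref{eq:bv} and \eqref{eq:random},
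\[
\bP(\Phi_\alpha=\zeta)\leq\bE\,\chi_{\zeta_r,r}(\Phi_\alpha)\leq C\epsilon_n+n^2\nm{U^{-1}}\sup_{a\in N}\ \sup_{x\in M\vee L}\nm{\Gamma_{a,r}U\delta_x}.
\]
The last term tends to $0$ with $r$, by Lemma \ref{lm:weights}(iii) and the compactness of $M\vee L$.

For (ii), put $\Delta=\log d(\Phi_\alpha,\zeta_r)-\log d(\Phi_{\alpha'},\zeta_r)$. For $\gamma\in[0,1]$, use \eqref{eq:random} with $\psi(\theta)=\cos(\gamma\log\theta)$ and with $\psi(\theta)=\sin(\gamma\log\theta)$. As in \eqref{eq:increment}, we obtain
\[
\bP(|e^{\mathrm i\gamma\Delta}-1|>Cn^{-3})\leq C2^{-n/2}.
\]
For any real number $\Delta$, the set of $\gamma\in[0,1]$ with $|e^{\mathrm i\gamma\Delta}-1|\geq\frac14\min(1,|\Delta|)$ has measure at least $\frac12$. Integrating over $\gamma$ and enlarging $C$, we get $\bP(|\Delta|>Cn^{-3})\leq C2^{-n/2}$. The constants do not depend on $r$, so Fatou's lemma gives (ii) as $r\to0$.
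\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embed}]
Let $K'$ and $K''$ be disjoint closed subsets of $K$. We claim that
\begin{equation}\label{eq:separated}
\inf\{d(\Phi_t,\Phi_u):t\in D\cap K',\ u\in D\cap K''\}>0\quad\text{almost surely.}
\end{equation}
Once this is known, we apply it to all pairs of disjoint closed balls with centres in $D$ and rational radii. The continuous map of Lemma \ref{lm:continuous} is then almost surely injective, and so is an embedding of the compact space $K$.

Choose $n_0$ so that no set $\{\lambda_v>0\}$, with $v$ of level at least $n_0$, meets both $K'$ and $K''$. For $n\geq n_0$, let $J_n'$ consist of the nodes $v\in V^0$ of level at least $n$ for which $\{\lambda_v>0\}$ meets $K''$. Let $J_n''$ consist of those for which it meets $K'$. For $t\in K'$ and $u\in K''$ put
\[
\xi^n_{t,u}=\log d\big(\Phi_{(t,J_n')},\Phi_{(u,J_n'')}\big).
\]
Suppose that $n,n'\geq n_0$, that $v$ has level at least $\max(n,n')$, and that $\lambda_v(t)=1$. Then $v$ controls $(t,J_n')$, and $\Phi_{(u,J''_{n'})}$ does not depend on $\omega_v$, because $v\in J''_{n'}$. The same holds with the two sides exchanged. Such nodes exist at all large levels, so Lemma \ref{lm:log}(i) shows that $\Phi_{(t,J'_n)}\neq\Phi_{(u,J''_{n'})}$ almost surely. In particular, $\xi_{t,u}^n$ is finite.

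The functions $\lambda_v$ with $v\in J_n'$ vanish at $t$. By \eqref{eq:section}, the points $s_{(t,J'_n)}$ and $s_{(t,J'_{n+1})}$ therefore differ only in their second entry, and by at most $2^{1-n}$. The same is true on the side of $u$. We apply Lemma \ref{lm:log}(ii) with nodes of level $n+1$, changing one side at a time, and obtain
\[
\bP(|\xi^{n+1}_{t,u}-\xi^n_{t,u}|>Cn^{-3})\leq C2^{-n/2}.
\]
Thus $\xi^n_{t,u}$ converges almost surely to a finite limit $\xi_{t,u}$, and
\begin{equation}\label{eq:xilimit}
\bP(|\xi_{t,u}-\xi^n_{t,u}|>Cn^{-2})\leq C2^{-n/2}.
\end{equation}
The random points $\omega^{J_n'}$ and $\omega^{J''_n}$ have the same law as $\omega$ and converge to $\omega$. By Lusin's theorem, $\Phi_{(t,J'_n)}\to\Phi_t(\omega)$ and $\Phi_{(u,J''_n)}\to\Phi_u(\omega)$ in probability. Hence $\xi_{t,u}=\log d(\Phi_t,\Phi_u)$ almost surely.

Now let $t,t'\in K'$ and $u,u'\in K''$ satisfy $\rho(t,t'),\rho(u,u')\leq n^{-5}$. By \eqref{eq:common} and \eqref{eq:slip}, we can apply Lemma \ref{lm:log}(ii) with nodes of level $n$, again one side at a time. This gives
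\[
\bP(|\xi^n_{t,u}-\xi^n_{t',u'}|>Cn^{-3})\leq C2^{-n/2}.
\]
In view of \eqref{eq:xilimit}, the family $(\xi_{t,u})$ is tame on $(D\cap K')\times(D\cap K'')$. By Lemma \ref{lm:chaining}(i) it is almost surely uniformly continuous on this totally bounded set, and therefore bounded. This proves \eqref{eq:separated}.
\end{proof}

It remains to transfer the metric from $M$ to $T$. We add a quotient pseudometric to one that comes from a linear extension operator, as in \cite[Proposition 3.3]{talim} and \cite{st}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:topology} we may assume that $M$ is a closed subset of $T$. Let $d_0\in\cM^T$. By Dugundji's theorem \cite{dugundji}, the map $x\mapsto\delta_x$ extends to a continuous map $F\colon T\to\free{M,d_*}$. Put
\[
d_1(x,x')=d_0(x,x')+\nm{F(x)-F(x')},\qquad\hat d(x,x')=\min\big(d_1(x,x'),\,d_1(x,M)+d_1(x',M)\big).
\]
Then $L=(T/M,\hat d)$ is a compact metric space, with the class of $M$ as base point. Choose $P$ for this $L$ by Proposition \ref{prop:symbol}. Let $F_P$ be the composition of $F$ with the natural contraction $\free{M,d_*}\to\free{M,d_P}$, and define
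\[
d(x,x')=\hat d(x,x')+\nm{F_P(x)-F_P(x')}.
\]
This is a continuous metric on the compact space $T$, so $d\in\cM^T$. It agrees with $d_P$ on $M$.

The map $F_P$ is $1$-Lipschitz for $d$, and its linearisation is a projection of $\free{T,d}$ onto $\free{M,d_P}$. The quotient $\free{T,d}/\free{M,d_P}$ is the free space over $T/M$ with the quotient metric of $d$, since its dual consists of the Lipschitz functions vanishing on $M$. As $\hat d\leq d\leq2d_1$, that quotient metric lies between $\hat d$ and $2\hat d$. Hence $\free{T,d}$ is isomorphic to $\free{M,d_P}\oplus_1\free L=X$. By Proposition \ref{prop:embed}, $d\in\cE^{T,K}$.

To approximate $d_0$, let $\eta>0$ and take a finite set $A\subseteq T$ that is $\eta$-dense for $d_0$. For each $a\in A$, the Stone--Weierstrass theorem provides a $d$-Lipschitz function $h_a$ with $\nm{h_a-d_0(\cdot,a)}_\infty\leq\eta$. The metric
\[
d'(x,x')=\eta\,d(x,x')+\max_{a\in A}|h_a(x)-h_a(x')|
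\]
is bi-Lipschitz equivalent to $d$, so $d'\in\cE^{T,K}$. Since $\nm{d'-d_0}_\infty\leq\eta(4+\nm d_\infty)$, the set $\cE^{T,K}$ is dense.
\end{proof}

\begin{remark}
The free spaces constructed above fail the AP. Indeed, by \eqref{eq:lifting}, \eqref{eq:telescope} and \eqref{eq:flatsmall}, the functional $S\mapsto\bE\,\sigma_t(S)$ has the form $\sum_i\ip{g_i}{S\nu_i}$ with $\sum_i\nm{g_i}\nm{\nu_i}<\infty$. It vanishes on the finite-rank operators but not on the identity. By \cite[Theorem 1.1]{talim}, our metrics therefore lie in a meagre subset of $\cM^T$ when $T$ is strongly countable-dimensional. We do not know whether a free space with the bounded approximation property can force positive dimension.
\end{remark}

\begin{remark}
Summands with the bounded approximation property do not remove the obstruction. Suppose that $X\oplus E$ is isomorphic to $\free N\oplus E'$, where $N$ is complete and $E,E'$ are separable spaces with that property. Let $U\colon X\to\free N$ and $U'\colon\free N\to X$ be the corners of the isomorphism and of its inverse. Then $I-U'U$ factors through $E'$, and $I-UU'$ factors through $E$. An operator on $X$ that factors through $E$ or $E'$ is a pointwise limit of a bounded sequence of finite-rank operators, so $\sigma_t$ vanishes on it by the argument for \eqref{eq:normal}. Hence $R\mapsto\sigma_t(U'RU)$ is still a unital homomorphism, and the proof of Proposition \ref{prop:embed}, with $U'$ in place of $U^{-1}$, shows that $K$ embeds in $N$.
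\end{remark}

\end{document}
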